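\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\concat}{\mathbin{{}^\smallfrown}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Refl}{Refl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}


\begin{document}

\title{Indescribable reflection at the least possible order}
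\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{$\Pi^1_\xi$-reflection principle} $\Refl_\xi(\kappa)$ asserts that $\kappa$ is $\Pi^1_\xi$-indescribable and that each $\Pi^1_\xi$-indescribable subset of $\kappa$ is $\Pi^1_\xi$-indescribable in some smaller cardinal. Cody and Sakai forced $\Refl_1(\kappa)$ to hold at the least $\omega$-weakly compact cardinal and asked about higher degrees of indescribability. We show that for every $\xi$ with $1\leq\xi<\kappa$, finite or transfinite, $\Refl_\xi(\kappa)$ can hold at the least $\omega$-$\Pi^1_\xi$-indescribable cardinal. The ground model need only carry a suitable reflection ideal on $\kappa$, and this hypothesis gives the exact consistency strength of the principle. The same forcing method adds a non-reflecting $\Pi^1_\xi$-indescribable set while preserving great $\Pi^1_\xi$-indescribability.
\end{abstract}

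\maketitle

\section{Introduction}

For a set $X\subseteq\kappa$, let $\Tr_\xi(X)$ be the set of $\gamma<\kappa$ such that $X\cap\gamma$ is a $\Pi^1_\xi$-indescribable subset of $\gamma$. The \emph{$\Pi^1_\xi$-reflection principle} $\Refl_\xi(\kappa)$ says that $\kappa$ is $\Pi^1_\xi$-indescribable and that $\Tr_\xi(S)\neq\emptyset$ for all $\Pi^1_\xi$-indescribable $S\subseteq\kappa$. For $\xi=0$ this is reflection of stationary sets at inaccessible cardinals, and for $\xi=1$ it is the weakly compact reflection principle. For infinite $\xi$ we use Bagaria's transfinite hierarchy of formulas \cite{Bagaria}. The principle holds at every $\Pi^1_{\xi+1}$-indescribable cardinal. It implies that $\kappa$ is \emph{$\omega$-$\Pi^1_\xi$-indescribable}, meaning that the sets $\kappa,\Tr_\xi(\kappa),\Tr_\xi(\Tr_\xi(\kappa)),\ldots$ are all $\Pi^1_\xi$-indescribable.

In $L$ the first of these implications reverses, by Jensen \cite{Jensen}, Bagaria, Magidor and Sakai \cite{BMS}, and Bagaria \cite{Bagaria}. In forcing extensions the picture is different. Mekler and Shelah \cite{MS} obtained stationary reflection at the least $\omega$-Mahlo cardinal, and determined the consistency strength of stationary reflection in terms of reflection ideals. Bagaria, Magidor and Mancilla \cite{BMM} extended the analysis of consistency strength to hyperstationary cardinals; outside $L$, however, these need not even be weakly compact \cite{BZ}. For indescribable sets, Cody and Sakai \cite{CS} proved that if $\Refl_1(\kappa)$ holds, then one can force $\kappa$ to be the least $\omega$-weakly compact cardinal while preserving $\Refl_1(\kappa)$. Cody \cite{CodyNR} added a non-reflecting weakly compact set while preserving any one order of weak compactness below $\kappa^+$, and Cody, Gitman and Lambie-Hanson \cite{CGL} combined $\Refl_1(\kappa)$ with a square-like principle. These three theorems all concern $\xi=1$.

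Cody and Sakai asked \cite[Question 1]{CS} whether $\Refl_n(\kappa)$ can hold at the least $\omega$-$\Pi^1_n$-indescribable cardinal when $1<n<\omega$. We show that it can, at every finite or transfinite level, and from a weaker hypothesis.

\begin{definition}\label{def_reflection}
A \emph{$\Pi^1_\xi$-reflection ideal} on $\kappa$ is a proper normal ideal $\cI$ which contains all subsets of $\kappa$ that are not $\Pi^1_\xi$-indescribable, and such that $X\notin\cI$ implies $\Tr_\xi(X)\notin\cI$. If there is such an ideal, $\kappa$ is a \emph{$\Pi^1_\xi$-reflection cardinal}.
\end{definition}

\begin{theorem}\label{thm_main}
Suppose $1\leq\xi<\kappa$ and $\Refl_\xi(\kappa)$ holds, or merely that $\kappa$ is a $\Pi^1_\xi$-reflection cardinal. Then in some forcing extension $\kappa$ is the least $\omega$-$\Pi^1_\xi$-indescribable cardinal and satisfies $\Refl_\xi(\kappa)$.
\end{theorem}

No assumption on cardinal arithmetic is needed. The order $\omega$ cannot be lowered, and the next theorem shows that over $L$ the hypothesis is necessary.

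\begin{theorem}\label{thm_strength}
Let $1\leq\xi<\kappa$.
\begin{enumerate}
\item If $\kappa$ is a $\Pi^1_\xi$-reflection cardinal, then it is one in $L$.
\item If $V=L$ and $\kappa$ is a $\Pi^1_\xi$-reflection cardinal, then there is a greatly $\Pi^1_\xi$-indescribable cardinal below $\kappa$.
\item If $\kappa$ is $\Pi^1_{\xi+1}$-indescribable, then there is a $\Pi^1_\xi$-reflection cardinal below $\kappa$.
\end{enumerate}
\end{theorem}

So for $1\leq n<\omega$ the statement $\exists\kappa\Refl_n(\kappa)$ is equiconsistent with the existence of a $\Pi^1_n$-reflection cardinal, and lies in consistency strength strictly between a greatly $\Pi^1_n$-indescribable and a $\Pi^1_{n+1}$-indescribable cardinal. This answers \cite[Question 3]{CS}.\footnote{The candidate proposed in \cite{CS} omits the requirement that $\cI$ contain the sets which are not $\Pi^1_n$-indescribable. That notion turns out to be strictly weaker; see Remark \ref{rem_weak}.} We also answer \cite[Question 2]{CS}. Both questions were left open there even for $n=1$.

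\begin{theorem}\label{thm_nonreflecting}
Suppose $1\leq\xi<\kappa$ and $\kappa$ is $\Pi^1_\xi$-indescribable. Then some forcing adds a $\Pi^1_\xi$-indescribable set $S\subseteq\kappa$ with $\Tr_\xi(S)=\emptyset$ and preserves the $\delta$-$\Pi^1_\xi$-indescribability of $\kappa$ for all $\delta\leq\kappa^+$. In particular it preserves great $\Pi^1_\xi$-indescribability.
\end{theorem}

Let us outline the proof of Theorem \ref{thm_main}. As in \cite{MS} and \cite{CS}, an Easton-support iteration generically gives each Mahlo $\gamma<\kappa$ a colour $\rho(\gamma)<\omega$. At stage $\gamma$ we destroy the indescribability of the set of $\alpha<\gamma$ with $\rho(\alpha)\geq\rho(\gamma)$. The difficulty for $\xi>1$ is that this has to be invisible to $\Pi^1_\xi$ statements, since the $\Pi^1_\xi$ properties of $\kappa$ must reflect to cardinals of every colour. We therefore add subsets of $V_\gamma$ indexed by a forest of height $\xi$. Ordinal tags on the forest determine which of the sets at its roots have a certain $\Pi^1_\xi$ property, and only those sets destroy anything. A retagging argument shows that the forcing relation for $\Pi^1_\xi$ statements does not depend on what is being destroyed.

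We must also force at $\kappa$, without the $\kappa$-chain condition, so a further idea is needed to reflect the new subsets of $\kappa$. We build into the forcing that, at almost every $\alpha$, the generic objects restrict to ground-model rearrangements of those added at stage $\alpha$. This gives an exact description of the indescribability ideal of the extension (Theorem \ref{thm_ideal}), of which the following is a special case.

\begin{theorem}\label{thm_realize}
Suppose $1\leq\xi<\kappa$ and $\cI$ is a proper normal ideal on $\kappa$ which contains all sets that are not $\Pi^1_\xi$-indescribable and is closed under $\Tr_\xi$. Then there is a $\kappa^+$-c.c.\ forcing extension in which, for every ground-model $X\subseteq\kappa$, the set $\Tr_\xi(X)$ is unchanged, and $X$ is $\Pi^1_\xi$-indescribable if and only if $X\notin\cI$.
\end{theorem}

Several ingredients come from elsewhere. Generic finite colours, reflection ideals and the use of earlier generics as master conditions appear in \cite{MS} and \cite{CS}, and Theorem \ref{thm_strength} is modelled on \cite{MS} and \cite{BMM}. Hauser \cite{Hauser} used codings that follow the alternation of quantifiers to control higher-order indescribability. Retagging is Steel's method \cite{Steel}. The proof that only the intended branches are added is the usual one for generic trees, as in L\"ucke \cite{Lucke}.

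\section{Preliminaries}

From now on $\xi\geq1$ is a fixed ordinal and $\Tr$ means $\Tr_\xi$. Normal ideals are understood to contain the bounded sets, and may be improper.

\subsection{Indescribability}

The $\Pi^1_0$ and $\Sigma^1_0$ formulas are the first-order formulas with free variables of first and second order. A $\Pi^1_{\eta+1}$ formula is a block of universal second-order quantifiers followed by a $\Sigma^1_\eta$ formula. For limit $\zeta$, a $\Pi^1_\zeta$ formula is a conjunction $\bigwedge_{\eta<\zeta}\varphi_\eta$ with finitely many free variables in which $\varphi_\eta$ is $\Pi^1_\eta$. The $\Sigma^1_\zeta$ formulas are defined dually. Ordinals $\leq\xi$ may occur as constants.\footnote{In \cite{CodyHI} arbitrary first-order parameters may occur. At an inaccessible cardinal above $\xi$ these can be merged into a single parameter, so the resulting notions of indescribability agree. For finite $\xi$ everything here is classical.}

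Formulas are interpreted in $V_\gamma$ for inaccessible $\gamma>\xi$, and we use the usual closure properties, which hold uniformly in $\gamma$. For $0<\zeta\leq\xi+1$, the class $\Pi^1_\zeta$ contains all lower classes and is closed under $\land$, $\lor$ and universal quantifiers of both orders. The class $\Sigma^1_{\xi+1}$ is closed under first-order quantifiers.

\begin{definition}
A set $S\subseteq\gamma$ is \emph{$\Pi^1_\xi$-indescribable}, or simply \emph{indescribable}, if $\gamma>\xi$ is inaccessible and whenever $\varphi$ is $\Pi^1_\xi$, $A\subseteq V_\gamma$ and $V_\gamma\models\varphi(A)$, there is an inaccessible $\alpha\in S$ above $\xi$ with $V_\alpha\models\varphi(A\cap V_\alpha)$. Otherwise $S$ is \emph{null}. The collection of null subsets of $\gamma$ is denoted by $\Pi^1_\xi(\gamma)$.
\end{definition}

Since inaccessibility is $\Pi^1_1$, requiring it of $\alpha$ makes no difference. We say that $\varphi(A)$ \emph{holds at $\alpha$} if $\alpha>\xi$ is inaccessible and $V_\alpha\models\varphi(A\cap V_\alpha)$. The following is due to L\'evy \cite{Levy} for finite $\xi$; for the general case see \cite{Bagaria} and \cite{CodyHI}.

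\begin{lemma}\label{lem_known}
Let $\gamma>\xi$ be inaccessible.
\begin{enumerate}
\item $\Pi^1_\xi(\gamma)$ is a normal ideal.
\item There are a $\Pi^1_{\xi+1}$ formula $\Phi$ and a club $C\subseteq\gamma$ such that for all inaccessible $\alpha\in C\cup\{\gamma\}$, a set $S\subseteq\alpha$ is indescribable if and only if $V_\alpha\models\Phi(S)$.
\end{enumerate}
\end{lemma}

A $\Sigma^1_{\xi+1}$ statement true in $V_\gamma$ holds at all $\alpha$ outside a null set, because its witnesses can be treated as parameters. In particular, indescribable cardinals are Mahlo.

\begin{lemma}\label{lem_trace}
Let $\gamma>\xi$ be inaccessible and let $X,Y,Y_\nu\subseteq\gamma$.
\begin{enumerate}
\item If $X$ is null, then so is $\Tr(X)$.
\item $\Tr(Y\cup\bigtriangledown_{\nu<\gamma}Y_\nu)\subseteq\Tr(Y)\cup\bigtriangledown_{\nu<\gamma}\Tr(Y_\nu)$.
\item If $\Refl_\xi(\gamma)$ holds, then $\Pi^1_\xi(\gamma)$ is a $\Pi^1_\xi$-reflection ideal.
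\end{enumerate}
\end{lemma}

\begin{proof}
A $\Pi^1_\xi$ statement which holds at no point of $X$ holds at no point of $\Tr(X)$; this gives (1). Part (2) follows from the normality of $\Pi^1_\xi(\beta)$ for $\beta<\gamma$. For (3), let $X$ be indescribable and let $\varphi(A)$ be a $\Pi^1_\xi$ statement true in $V_\gamma$. The set $X'$ of points of $X$ at which it holds is indescribable, so there is $\beta\in\Tr(X')\subseteq\Tr(X)$. Then $\varphi(A)$ holds at $\beta$, since otherwise its negation would hold at some point of $X'$.
\end{proof}

\subsection{Orders of indescribability}\label{sec_orders}

For inaccessible $\gamma>\xi$ and $\eta<\gamma^+$, define
\[X^\gamma_0=\gamma,\qquad X^\gamma_{\eta+1}=\Tr(X^\gamma_\eta),\qquad X^\gamma_\eta=\bigtriangleup_{\nu<\gamma}X^\gamma_{b_\eta(\nu)}\ \text{ for limit $\eta$},\]
where $b_\eta:\gamma\to\eta$ is a surjection. By Lemma \ref{lem_trace}, the choice of surjections affects these sets only modulo null sets. The cardinal $\gamma$ is \emph{$\delta$-$\Pi^1_\xi$-indescribable} if $X^\gamma_\eta$ is indescribable for all $\eta<\delta$, and \emph{greatly} $\Pi^1_\xi$-indescribable if this holds with $\delta=\gamma^+$; see \cite{Hellsten} and \cite{CodyNR}. By Lemma \ref{lem_trace}(3), $\Refl_\xi(\gamma)$ implies that $\gamma$ is $\omega$-$\Pi^1_\xi$-indescribable.

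\subsection{The least reflection ideal}

Let $\kappa>\xi$ be inaccessible. A \emph{derivation} is a sequence of fewer than $\kappa^+$ subsets of $\kappa$ each of whose terms $X$ satisfies one of the following:
\begin{itemize}
\item $X$ is null;
\item $\Tr(X)$ is an earlier term;
\item $X\subseteq Y\cup\bigtriangledown_{\nu<\kappa}Y_\nu$, where $Y$ and the $Y_\nu$ are earlier terms.
\end{itemize}
A set is \emph{derivable} if it is a term of some derivation.

\begin{lemma}\label{lem_derivation}
$\kappa$ is a $\Pi^1_\xi$-reflection cardinal if and only if the set $\kappa$ is not derivable. In that case the derivable sets form a $\Pi^1_\xi$-reflection ideal which is closed under $\Tr$.
\end{lemma}

\begin{proof}
By induction, every term of a derivation lies in every $\Pi^1_\xi$-reflection ideal. Since $\kappa$ many derivations can be concatenated, the derivable sets form a normal ideal. It contains the null sets, and it contains $X$ whenever it contains $\Tr(X)$. Its closure under $\Tr$ follows from Lemma \ref{lem_trace}(1),(2) by induction along derivations.
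\end{proof}

\subsection{Forcing conventions}

A poset is \emph{$\gamma$-strategically closed} if Player II, who moves at even stages including limits, can always continue a jointly built descending sequence for $\gamma$ steps. The \emph{lottery sum} $\bigoplus_{r\in R}\Q_r$ is the disjoint union of the posets $\Q_r$ below a new greatest element \cite{Hamkins}; a generic filter selects one $r$ and is generic for $\Q_r$. For Easton-support iterations we refer to \cite{Cummings}.

\section{Killing indescribable sets}\label{sec_local}

In this section $\gamma>\xi$ is inaccessible. We define the forcing used at stage $\gamma$.

\subsection{Strings and schemes}

By recursion on $\beta$, a \emph{$\beta$-string} is a function $y$ with domain $\beta$ such that each $y(\nu)$ is a set of pairs $(\eta,z)$, where $\eta<\xi$ and $z$ is a $\nu$-string. Strings of length less than $\gamma$ belong to $V_\gamma$, so $\gamma$-strings are subsets of $V_\gamma$. Put $\supp(y)=\{\nu:y(\nu)\neq\emptyset\}$. For $\delta$-strings $y$ and $z$, we say that $z$ \emph{$\eta$-avoids} $y$ if
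\[(\eta,z\restrict\beta)\notin y(\beta)\quad\text{for every limit point $\beta<\delta$ of $\supp(z)$.}\]
An \emph{$\eta$-branch} of a $\gamma$-string $Y$ is a $\gamma$-string which has unbounded support and $\eta$-avoids $Y$. For $\zeta\leq\xi$ define the formula $\theta_\zeta(Y)$ recursively as
\[\bigwedge_{\eta<\zeta}\forall Z\,\bigl(\text{$Z$ is an $\eta$-branch of $Y$}\rightarrow\lnot\theta_\eta(Z)\bigr).\]
By induction $\theta_\zeta$ is $\Pi^1_\zeta$. For inaccessible $\alpha>\xi$, an $\alpha$-string $y$ is \emph{good} if $\supp(y)$ is stationary in $\alpha$ and $V_\alpha\models\theta_\xi(y)$. This is a $\Pi^1_\xi$ property of $y$.

\begin{definition}
A \emph{$\gamma$-scheme} is a set $J$ of \emph{nodes} with the following structure.
\begin{enumerate}
\item Each node $j$ has a \emph{height} $\hgt(j)\leq\xi$. Nodes of height $\xi$ are \emph{roots}.
\item Each non-root $j$ has a \emph{parent} $j^-\in J$ of greater height; $j$ is a \emph{child} of $j^-$.
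\item Each root $i$ carries a set $A_i\subseteq\gamma$ and a function $s_i:\gamma\to J$.
\end{enumerate}
A \emph{subscheme} is a subset closed under parents and under the functions $s_i$ of its roots. An \emph{embedding} is an injection $e$ which preserves heights and parents and satisfies $A_{e(i)}=A_i$ and $s_{e(i)}=e\circ s_i$. A scheme is \emph{small} if it has size at most $\gamma$.
\end{definition}

When we write $J\subseteq J'$ for schemes, we mean that $J$ is a subscheme of $J'$. Any $\gamma$ nodes lie in a small subscheme. For $\alpha<\gamma$, a set $K\subseteq J$ is \emph{$\alpha$-closed} if it is closed under parents and contains $s_i[\alpha]$ for each root $i\in K$. Such a set is an $\alpha$-scheme, with $A_i\cap\alpha$ and $s_i\restrict\alpha$ attached to $i$. Let $\cl_\alpha(i)$ be the least $\alpha$-closed set containing $i$.

\begin{definition}
A \emph{tagging} of $J$ assigns an ordinal $\ell(j)\leq\hgt(j)$ to each node. We call $j$ \emph{true} if $\ell(j)=\hgt(j)$, and require that $\ell(j^-)\leq\hgt(j)$ for every true non-root $j$. A \emph{tagged embedding} is an embedding which preserves tags.

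Let $\cJ\subseteq P(\gamma)$. A tagged scheme is \emph{$\cJ$-admissible} if $A_i\in\cJ$ for all true roots $i$. A $\cJ$-admissible scheme $I$ is \emph{$\cJ$-saturated} if for all small $\cJ$-admissible $J'$ and all $J\subseteq J'$, every tagged embedding of $J$ into $I$ extends to one of $J'$.
\end{definition}

We allow $J=\emptyset$, so every small admissible scheme embeds into a saturated one.

\begin{lemma}\label{lem_saturated}
For every $\cJ$ there is a $\cJ$-saturated $\gamma$-scheme of size at most $2^\gamma$.
\end{lemma}

\begin{proof}
Build a continuous chain of admissible schemes of length $\gamma^+$, starting from $\emptyset$. At a successor step, for each small subscheme $J$ of the current scheme and each isomorphism type over $J$ of a small admissible extension $J'$, add a disjoint copy of $J'\setminus J$. Each step adds at most $2^\gamma$ nodes, and the union is saturated.
\end{proof}

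Write $\ell\sim_\zeta\ell'$ if $\min(\ell(j),\zeta)=\min(\ell'(j),\zeta)$ for all $j$.

\begin{lemma}[Retagging]\label{lem_retag}
Let $\eta<\xi$ and $J\subseteq J'$. Suppose $\ell$ is a tagging of $J$, $\ell'$ is a tagging of $J'$, and $\ell\sim_{\eta+1}\ell'\restrict J$. Then $\ell$ extends to a tagging $\ell''\sim_\eta\ell'$ of $J'$ with no true roots outside $J$.
\end{lemma}

\begin{proof}
For $j\in J'\setminus J$ put $\ell''(j)=\min(\ell'(j),\eta)$. Suppose such a node $j$ is true for $\ell''$. Then $\hgt(j)\leq\eta$, so $j$ is not a root, and $j$ is true for $\ell'$. Hence $\ell'(j^-)\leq\hgt(j)\leq\eta$. Whether or not $j^-\in J$, it follows that $\ell''(j^-)=\ell'(j^-)\leq\hgt(j)$.
\end{proof}

\subsection{The forcing}

The forcing depends on a \emph{history}
\[h=\bigl\langle(I_\alpha,\langle Y^\alpha_j:j\in I_\alpha\rangle):\alpha\in\dom(h)\bigr\rangle.\]
Here $\dom(h)$ is a set of inaccessible cardinals between $\xi$ and $\gamma$, each $I_\alpha\in V_\gamma$ is an $\alpha$-scheme, and each $Y^\alpha_j$ is an $\alpha$-string. Fix a history for the rest of this section.

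\begin{definition}
For a $\gamma$-scheme $J$, a condition $q\in\Q(J)$ consists of an ordinal $\delta_q<\gamma$ and $(\delta_q+1)$-strings $q(j)$, for $j\in\dom(q)$, such that:
\begin{enumerate}
\item[(Q1)] $\dom(q)\subseteq J$ has size less than $\gamma$ and is closed under parents.
\item[(Q2)] For each non-root $j\in\dom(q)$, the string $q(j)$ $\hgt(j)$-avoids $q(j^-)$.
\item[(Q3)] Suppose $i\in\dom(q)$ is a root, $\alpha\in\dom(h)$, $\alpha\leq\delta_q$ and $q(i)\restrict\alpha$ is good. Then $\alpha\notin A_i$, $\cl_\alpha(i)\subseteq\dom(q)$, and there is an embedding of $\alpha$-schemes $d:\cl_\alpha(i)\to I_\alpha$ with
\[q(j)\restrict(\alpha+1)=Y^\alpha_{d(j)}\concat\langle\emptyset\rangle\quad\text{for all $j\in\cl_\alpha(i)$.}\]
\end{enumerate}
We put $u\leq q$ if $\delta_u\geq\delta_q$, $\dom(u)\supseteq\dom(q)$ and $u(j)\supseteq q(j)$ for all $j\in\dom(q)$.
\end{definition}

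Tags play no part in this definition. Any condition can be \emph{padded}, that is, extended to a larger $\delta_q$ and to a larger domain satisfying (Q1) by giving all new entries the value $\emptyset$. Indeed, padding creates no new limit points of supports and no new good initial segments.

\begin{lemma}\label{lem_basic}
\leavevmode
\begin{enumerate}
\item If $J\subseteq J'$ and $q\in\Q(J')$, then $q\restrict J\in\Q(J)$, and every $u\leq q\restrict J$ in $\Q(J)$ is compatible with $q$. Hence an embedding $e:J\to J'$ induces a complete embedding $q\mapsto e(q)$ of $\Q(J)$ into $\Q(J')$.
\item $\Q(J)$ is $\gamma^+$-c.c.\ and $\gamma$-strategically closed.
\item Let $I$ be $\cJ$-saturated, $J$ small and $\cJ$-admissible, and $q\in\Q(J)$. Then densely many conditions of $\Q(I)$ extend $e(q)$ for some tagged embedding $e:J\to I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The instances of (Q2) and (Q3) for a node of $J$ mention only nodes of $J$, so $q\restrict J$ is a condition. Adjoin to $u$ the strings $q(j)$ for $j\notin J$, padded to length $\delta_u+1$. The requirements for nodes in $J$ hold because they hold for $u$. Those for the other nodes concern only ordinals $\leq\delta_q$, and hold because they hold for $q$.

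(2) Two conditions with the same $\delta_q$ which agree on their common domain have their union as a common extension. The chain condition follows by the $\Delta$-system lemma. For strategic closure, Player II increases $\delta_q$ by padding at successor stages. At a limit stage she takes the coordinatewise union, whose strings have some limit length $\delta$, and gives every string the value $\emptyset$ at $\delta$. Only (Q3) at $\delta$ needs checking. If $\delta\in\dom(h)$, then the ordinals reached at earlier limit stages form a club in $\delta$, and each string is empty on a tail of this club. So no string restricts to a good $\delta$-string.

(3) Given $u$, choose a small subscheme $K\supseteq\dom(u)$ of $I$. By saturation, the inclusion of $K$ extends to a tagged embedding $e$ of the disjoint union of $K$ and $J$. After padding to the same length, $u\cup e(q)$ is a condition.
\end{proof}

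A generic filter $H\subseteq\Q(I)$ yields $\gamma$-strings $Y_j=\bigcup\{q(j):q\in H,\ j\in\dom(q)\}$. A condition $q$ belongs to $H$ exactly when $q(j)\subseteq Y_j$ for all $j\in\dom(q)$. The next lemma shows that the tags can be read off from these strings.

\begin{lemma}\label{lem_truth}
Let $(I,\ell)$ be $\cJ$-saturated and let $H\subseteq\Q(I)$ be generic. In $V[H]$, for all $j\in I$ and $\zeta\leq\hgt(j)$,
\[V_\gamma\models\theta_\zeta(Y_j)\iff\zeta\leq\ell(j).\]
Moreover, for a root $i$, the string $Y_i$ is good if and only if $i$ is true.
\end{lemma}

\begin{proof}
Suppose $\langle q_m:m<\omega\rangle$ is descending and the ordinals $\delta_m=\delta_{q_m}$ increase strictly to $\delta$. Then $\delta\notin\dom(h)$. So the coordinatewise union becomes a lower bound under any choice of values at $\delta$ which respects (Q2). We use this twice.

First, $\supp(Y_j)$ is stationary. Given a condition and a name $\dot C$ for a club, choose the sequence below that condition so that $j\in\dom(q_0)$ and $q_{m+1}$ forces that $\dot C$ meets $[\delta_m,\delta_{m+1})$. At $\delta$, give coordinate $j$ the value $\{(0,z)\}$, where $z$ is the $\delta$-string with empty support, and give all other coordinates the value $\emptyset$. This condition forces $\delta\in\dot C\cap\supp(Y_j)$.

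Second, the $\eta$-branches of $Y_j$ are exactly the $Y_k$ for $k\in B$, where $B$ is the set of children of $j$ of height $\eta$. These are $\eta$-branches by (Q2). Suppose $q_0$, with $j\in\dom(q_0)$, forces that $\dot Z$ is an $\eta$-branch different from all of them. The forcing adds no sequences of length less than $\gamma$. So we can choose $q_{m+1}\leq q_m$ and $\beta_m\in(\delta_m,\delta_{m+1}]$ such that $q_{m+1}$ forces $\dot Z\restrict\beta_m=z_m$ for some $z_m$, the support of $z_m$ meets $[\delta_m,\beta_m)$, and $z_m\neq q_{m+1}(k)\restrict\beta_m$ for all $k\in B\cap\dom(q_m)$. Let $z=\bigcup_m z_m$. At $\delta$, give coordinate $j$ the value $\{(\eta,z)\}$ and all others the value $\emptyset$. This respects (Q2), since $z$ differs from the string built at each $k\in B$ in the domain. The resulting condition forces that $\dot Z$ does not $\eta$-avoid $Y_j$, a contradiction.

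Now argue by induction on $\zeta$. By the induction hypothesis and the description of the branches, $\theta_\zeta(Y_j)$ fails if and only if $j$ has a true child of height less than $\zeta$. If there is such a child, then $\ell(j)<\zeta$ by the definition of a tagging. If $\ell(j)<\zeta\leq\hgt(j)$, then by saturation $j$ has a true child of height $\ell(j)$. The last assertion is the case $\zeta=\xi$.
\end{proof}

\subsection{The forcing relation}

Call a $\gamma$-scheme $J$ \emph{coded} if its set of nodes is contained in $\gamma\times m$ for some $m<\omega$. We then regard $J$ and its taggings as subsets of $V_\gamma$, representing the attached data by the relations ``$\beta\in A_i$'' and ``$s_i(\nu)=j$''. The poset $\Q(J)\subseteq V_\gamma$ is first-order definable over $V_\gamma$ from $J$ and $h$.

A \emph{$J$-name} is a set $\tau\subseteq V_\gamma\times\Q(J)$. It names $\tau^H=\{x:\exists q\in H\ (x,q)\in\tau\}$, and embeddings act on $J$-names in the obvious way.

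\begin{remark}\label{rem_pullback}
By the $\gamma^+$-chain condition, a $\Q(I)$-name for a subset of $V_\gamma$ is equivalent to one which mentions at most $\gamma$ nodes. So let $J$ be coded, let $e:J\to I$ be an embedding, and let at most $\gamma$ many conditions and such names be given. Then $e$ extends to an embedding $e'$ of a coded $J'\supseteq J$ such that all of them have the form $e'(u)$ or $e'(\tau)$, with $u\in\Q(J')$ and $\tau$ a $J'$-name.
\end{remark}

Let $(J,\ell)$ be a coded tagged scheme, $q\in\Q(J)$, $\tau$ a finite sequence of $J$-names, and $\varphi$ a $\Pi^1_\zeta$ formula with $\zeta\leq\xi$. We suppress first-order parameters. Define $(J,\ell,q)\forces^*\varphi(\tau)$ by recursion on $\zeta$.
\begin{itemize}
\item If $\zeta=0$, it means that $q$ forces $V_\gamma\models\varphi(\tau)$ in $\Q(J)$.
\item If $\zeta$ is a limit, it means that the relation holds for each conjunct of $\varphi$.
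\item If $\zeta=\eta+1$, write $\varphi(\tau)$ as $\forall X\lnot\psi(\tau,X)$ with $\psi$ in $\Pi^1_\eta$. The relation holds if there are no coded tagged scheme $(J',\ell')$ extending $(J,\ell)$, condition $u\leq q$ in $\Q(J')$ and $J'$-names $\sigma$ with $(J',\ell',u)\forces^*\psi(\tau,\sigma)$.
\end{itemize}
No admissibility is required here, so $\forces^*$ does not depend on any family $\cJ$.

\begin{lemma}\label{lem_forcing}
Let $\zeta\leq\xi$ and let $\varphi$ be $\Pi^1_\zeta$.
\begin{enumerate}
\item The relation $(J,\ell,q)\forces^*\varphi(\tau)$ is defined over $V_\gamma$ by a $\Pi^1_\zeta$ formula in $h,J,\ell,q,\tau$ which does not depend on $\gamma$.
\item Suppose $(I,\ell_I)$ is $\cJ$-saturated for some $\cJ$, and $e:J\to I$ is an embedding with $\ell\sim_\zeta\ell_I\circ e$. Then $(J,\ell,q)\forces^*\varphi(\tau)$ if and only if $e(q)$ forces $V_\gamma\models\varphi(e(\tau))$ in $\Q(I)$.
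\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Q(J)$ does not change $V_\gamma$, the usual clauses define the forcing relation for a first-order formula in a first-order way. Part (1) follows by induction.

We prove (2) by induction on $\zeta$. For $\zeta=0$ it holds because $e$ induces a complete embedding and first-order truth in $V_\gamma$ is absolute. The limit case is immediate. Let $\zeta=\eta+1$ and let $\psi$ be as above.

Suppose $e(q)$ does not force $\varphi(e(\tau))$. By Remark \ref{rem_pullback} there are $J'$, $e'$, $u\leq q$ and $\sigma$ such that $e'(u)$ forces $\psi(e'(\tau),e'(\sigma))$. Lemma \ref{lem_retag} gives a tagging $\ell''\supseteq\ell$ of $J'$ with $\ell''\sim_\eta\ell_I\circ e'$. By induction $(J',\ell'',u)\forces^*\psi(\tau,\sigma)$. So $(J,\ell,q)\forces^*\varphi(\tau)$ fails.

Conversely, suppose it fails, as witnessed by $J'$, $\ell'$, $u$ and $\sigma$. Lemma \ref{lem_retag} gives a tagging $\ell''\supseteq\ell_I\circ e$ of $J'$ with $\ell''\sim_\eta\ell'$ and with no true roots outside $J$. Then $(J',\ell'')$ is $\cJ$-admissible, so $e$ extends to a tagged embedding $e'$ of $(J',\ell'')$ into $I$. By induction $e'(u)$ forces $\psi(e'(\tau),e'(\sigma))$. Since $e'(u)\leq e(q)$, the condition $e(q)$ does not force $\varphi(e(\tau))$.
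\end{proof}

\section{The indescribability ideal after forcing}\label{sec_ideal}

Fix $\kappa>\xi$ and a proper normal ideal $\cI\supseteq\Pi^1_\xi(\kappa)$ on $\kappa$ which is closed under $\Tr$. Fix also a nonempty set $R\subseteq\omega$ of \emph{colours} and a transitive relation $\prec$ on $R$, which need not be irreflexive. Add a symbol $\infty$ with $r\prec\infty$ for all $r\in R$.

Let $D$ be the set of Mahlo cardinals in $(\xi,\kappa]$; note that $\kappa\in D$. Put $\cI_\kappa=\cI$, and $\cI_\gamma=\Pi^1_\xi(\gamma)$ for $\gamma\in D\cap\kappa$. These objects are always computed in $V$. Each $\cI_\gamma$ is closed under the trace operation of $V$ and contains $\gamma\setminus D$.

We define an Easton-support iteration $\P=\P_{\kappa+1}$ which is trivial at stages outside $D$. Stage $\alpha\in D$ will produce a colour $\rho(\alpha)$, an $\alpha$-scheme $I_\alpha$ and generic strings $Y^\alpha_j$ for $j\in I_\alpha$. Let $\gamma\in D$ and work in the extension $V[G_\gamma]$ by $\P_\gamma$, where the earlier stages form a history with domain $D\cap\gamma$. For $r\in R\cup\{\infty\}$ let
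\begin{align*}
E_{\gamma,r}&=\{\alpha\in D\cap\gamma:\rho(\alpha)\prec r\},\\
\cJ_{\gamma,r}&=\{A\subseteq\gamma:A\cap E_{\gamma,r}\subseteq N\text{ for some }N\in\cI_\gamma\},
\end{align*}
and choose a $\cJ_{\gamma,r}$-saturated $\gamma$-scheme $I_{\gamma,r}$ whose nodes are ordinals below $2^\gamma$.
\begin{enumerate}
\item If $\gamma<\kappa$, force with $\bigoplus_{r\in R}\Q(I_{\gamma,r})$ and let $\rho(\gamma)$ be the colour selected.
\item If $\gamma=\kappa$, force with $\Q(I_{\kappa,\infty})$ and let $\rho(\kappa)=\infty$.
\end{enumerate}
We write $E_\gamma$, $\cJ_\gamma$ and $I_\gamma$ for the objects with index $r=\rho(\gamma)$, which belong to $V[G_\gamma]$. The generic filter on $\Q(I_\gamma)$ is $H_\gamma$, and $G$ is generic for $\P$.

We use the following standard consequences of Lemma \ref{lem_basic}(2) for $\gamma\in D$; see \cite{Cummings}. The poset $\P_\gamma\subseteq V_\gamma$ is $\gamma$-c.c., preserves the inaccessibility of $\gamma$, and satisfies $\P_\gamma\cap V_\alpha=\P_\alpha$ for $\alpha\in D\cap\gamma$. The models $V[G_\gamma]$ and $V[G]$ have the same $V_\gamma$, and $V[G_{\gamma+1}]$ and $V[G]$ have the same subsets of $V_\gamma$. The whole iteration is $\kappa^+$-c.c. It adds no $\Pi^1_\xi$ formulas, since it begins above $\xi$.

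Let $\overline{\cI}_\gamma$ be the ideal generated by $\cI_\gamma$ in $V[G_\gamma]$. By the $\gamma$-chain condition, a name for a member of $\cI_\gamma$ is forced to be contained in a single member of $\cI_\gamma$. Hence $\overline{\cI}_\gamma$ is normal, and so is $\cJ_\gamma\supseteq\overline{\cI}_\gamma$. Note that $\cJ_\kappa=\overline{\cI}_\kappa$.

\begin{lemma}\label{lem_transfer}
Let $\gamma\in D$ and let $\varphi$ be $\Pi^1_\xi$. Suppose that in $V[G_\gamma]$ we have $X\subseteq V_\gamma$ and $V_\gamma\models\varphi(X)$. Then for $\overline{\cI}_\gamma$-almost all $\alpha\in D\cap\gamma$, the set $X\cap V_\alpha$ belongs to $V[G_\alpha]$, and $V_\alpha\models\varphi(X\cap V_\alpha)$ holds in $V[G_\alpha]$.
\end{lemma}

\begin{proof}
Elements and subsets of the new $V_\gamma$ have names which are, respectively, elements and subsets of the old $V_\gamma$. So the $\P_\gamma$-forcing relation for a first-order formula is first-order definable over $V_\gamma$ from $\P_\gamma$ and the names. A condition forces $\forall Z\lnot\psi(Z)$ exactly when no extension forces $\psi(\dot Z)$ for any name $\dot Z\subseteq V_\gamma$. By induction, the forcing relation for a $\Pi^1_\zeta$ formula is therefore $\Pi^1_\zeta$, uniformly in $\gamma\in D$.

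Choose a name $\dot X$ for $X$ which consists of all pairs $(\dot x,p)\in V_\gamma$ with $p\forces\dot x\in\dot X$, and choose $p\in G_\gamma$ forcing $\varphi(\dot X)$. Since $\cI_\gamma\supseteq\Pi^1_\xi(\gamma)^V$, for $\cI_\gamma$-almost all $\alpha\in D\cap\gamma$ the condition $p$ lies in $\P_\alpha$ and forces there that $V_\alpha\models\varphi(\dot X\cap V_\alpha)$. By the chain condition we may also require that, for each name $\dot x\in V_\alpha$, some maximal antichain deciding $\dot x\in\dot X$ lies in $V_\alpha$. Then $\dot X\cap V_\alpha$ is evaluated by $G_\alpha$ to $X\cap V_\alpha$.
\end{proof}

Fix $\gamma\in D$ and its colour, and work in $V[G_\gamma]$. \emph{Admissible} will mean coded and $\cJ_\gamma$-admissible. For a coded scheme $J$ put $J_\alpha=J\cap V_\alpha$.

\begin{definition}
An ordinal $\alpha$ is \emph{suitable} for an admissible scheme $J$ if
\begin{enumerate}
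\item $\alpha\in E_\gamma$ and $J_\alpha$ is $\alpha$-closed,
\item the tagged $\alpha$-scheme $J_\alpha$ belongs to $V[G_\alpha]$ and is $\cJ_\alpha$-admissible, and
\item $\alpha\notin A_i$ for each true root $i\in J_\alpha$.
\end{enumerate}
For such $\alpha$, an \emph{$\alpha$-copy} of $J$ is a tagged embedding $e:J_\alpha\to I_\alpha$ which belongs to $V[G_\alpha]$. Given an $\alpha$-copy $e$, define $m_e$ by
\[\delta_{m_e}=\alpha,\qquad\dom(m_e)=J_\alpha,\qquad m_e(j)=Y^\alpha_{e(j)}\concat\langle\emptyset\rangle.\]
\end{definition}

For suitable $\alpha$, the poset $\Q(J_\alpha)$ of $V[G_\alpha]$ is $\Q(J)\cap V_\alpha$. For an $\alpha$-copy $e$, the filter $H_e=\{q\in\Q(J_\alpha):e(q)\in H_\alpha\}$ is generic over $V[G_\alpha]$ by Lemma \ref{lem_basic}(1). The next lemma says that $m_e$ is a master condition for it.

\begin{lemma}\label{lem_master}
Let $J$ be admissible. Then $\cJ_\gamma$-almost every $\alpha$ is suitable for $J$. If $\alpha$ is suitable and $q\in\Q(J)\cap V_\alpha$, then:
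\begin{enumerate}
\item $m_e\in\Q(J)$ for every $\alpha$-copy $e$;
\item $q\in H_e$ if and only if $m_e\leq q$, if and only if $m_e$ is compatible with $q$;
\item $q\in H_e$ for some $\alpha$-copy $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_transfer}, for almost all $\alpha$ the set $J_\alpha$ is $\alpha$-closed and lies, with its structure, in $V[G_\alpha]$. For each true root $i$, choose $N_i\in\cI_\gamma$ with $A_i\cap E_\gamma\subseteq N_i$. Then $N_i\cup\Tr^V(N_i)\in\cI_\gamma$. By normality, almost every $\alpha$ lies in $E_\gamma$ and outside this set for all true roots $i\in J_\alpha$. For such $\alpha$ and $i$ we have $\alpha\notin A_i$. Transitivity of $\prec$ gives $E_\alpha\subseteq E_\gamma$, so
\[A_i\cap E_\alpha\subseteq N_i\cap\alpha\in\cI_\alpha.\]
Thus $A_i\cap\alpha\in\cJ_\alpha$, and $\alpha$ is suitable.

For (1), the instances of (Q2) and (Q3) at ordinals below $\alpha$ are inherited through $e$ from conditions in $H_\alpha$. At $\alpha$, (Q2) is trivial. Suppose $i\in J_\alpha$ is a root and $Y^\alpha_{e(i)}$ is good. By Lemma \ref{lem_truth} at $\alpha$, the root $e(i)$ is true, and hence so is $i$. So $\alpha\notin A_i$, and $e\restrict\cl_\alpha(i)$ witnesses (Q3).

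Each clause of (2) says that $q(j)\subseteq Y^\alpha_{e(j)}$ for all $j\in\dom(q)$. Part (3) follows from Lemma \ref{lem_basic}(3) applied in $V[G_\alpha]$.
\end{proof}

Let $J$ be admissible, $q\in\Q(J)$, and $\sigma$ a $J$-name for a subset of $\gamma$. Let $T(J,q,\sigma)$ be the set of suitable $\alpha$ for which there are an $\alpha$-copy $e$ and $u\in\Q(J)$ with
\[u\leq q,\qquad u\leq m_e,\qquad u\forces\alpha\in\sigma.\]

\begin{theorem}\label{thm_ideal}
Let $J$, $q$ and $\sigma$ be as above and let $f:J\to I_\gamma$ be a tagged embedding. Then $f(q)$ forces in $\Q(I_\gamma)$ that $f(\sigma)$ is null if and only if $T(J,q,\sigma)\in\cJ_\gamma$.
\end{theorem}

\begin{proof}
Put $T=T(J,q,\sigma)$. We write $\ell$ for all the taggings involved.

\emph{Suppose $T\in\cJ_\gamma$.} Add to $J$ a new true root $i$. Let $A_i$ consist of $T$ together with all $\alpha<\gamma$ which are not suitable for $J$. For $\beta<\gamma$ and $k<\omega$, let $s_i(\omega\cdot\beta+k)$ be $(\beta,k)$ if this pair is a node of $J$, and $i$ otherwise. Since $A_i\in\cJ_\gamma$, we can extend $f$ to a tagged embedding of $J\cup\{i\}$. Let $H\ni f(q)$ be generic, write $Y_j$ for the generic string at $f(j)$, and let $S=f(\sigma)^H$.

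Assume that $S$ is indescribable in $V[G_\gamma][H]$. By Lemma \ref{lem_truth} the string $Y_i$ is good, and for each $j\in J$ the structure $V_\gamma$ satisfies the $\Sigma^1_{\xi+1}$ statement
\begin{equation}\label{eq_tags}
\theta_{\ell(j)}(Y_j),\quad\text{and also}\quad\lnot\theta_{\ell(j)+1}(Y_j)\ \text{ if }\ell(j)<\hgt(j).
\end{equation}
By the normality of $\Pi^1_\xi(\gamma)$ in this model, there is $\alpha\in S\cap D$ such that $Y_i\restrict\alpha$ is good and \eqref{eq_tags} holds at $\alpha$ for all $j\in J_\alpha$. By (Q3) we have $\alpha\notin A_i$, so $\alpha$ is suitable and $\alpha\notin T$. Thus $\cl_\alpha(i)=J_\alpha\cup\{i\}$, and (Q3) gives an embedding $d$ of this $\alpha$-scheme into $I_\alpha$ with $Y_j\restrict(\alpha+1)=Y^\alpha_{d(j)}\concat\langle\emptyset\rangle$ for all its nodes $j$.

Let $e=d\restrict J_\alpha$. Then $e(\beta,k)=s_{d(i)}(\omega\cdot\beta+k)$. Since $J_\alpha$ and $I_\alpha$ belong to $V[G_\alpha]$, so does $e$. By \eqref{eq_tags} at $\alpha$ and Lemma \ref{lem_truth} at $\alpha$, the map $e$ preserves tags. So $e$ is an $\alpha$-copy of $J$, and $f(m_e)\in H$. As $\alpha\in S$, some $u\in\Q(J)$ with $f(u)\in H$ extends both $q$ and $m_e$ and forces $\alpha\in\sigma$. Hence $\alpha\in T$, a contradiction.

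\emph{Suppose $f(q)$ forces that $f(\sigma)$ is null.} By the chain condition and Remark \ref{rem_pullback}, we can extend $f$ to a tagged embedding of an admissible $J'\supseteq J$ and find a maximal antichain $\cA\subseteq\Q(J')$ below $q$ with the following property. For each $a\in\cA$ there are a $\Pi^1_\xi$ formula $\varphi_a$ and a $J'$-name $\tau_a$ such that
\begin{equation}\label{eq_witness}
f(a)\forces\text{``$\varphi_a(f(\tau_a))$ holds at $\gamma$ and at no point of $f(\sigma)$''.}
\end{equation}
We may assume that $\tau_a=\{(x,w):w\forces x\in\tau_a\}$. Let $\tau_a^-=\{(x,w):w\forces x\notin\tau_a\}$. By Lemma \ref{lem_forcing}, the following are true $\Pi^1_\xi$ statements over $V_\gamma$:
\begin{enumerate}
\item[(i)] $\cA$ is predense below $q$ in $\Q(J')$.
\item[(ii)$_a$] For each $x$, densely many $w\in\Q(J')$ satisfy $(x,w)\in\tau_a\cup\tau^-_a$.
\item[(iii)$_a$] $(J',\ell,a)\forces^*\varphi_a(\tau_a)$.
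\end{enumerate}

Assume that $T\notin\cJ_\gamma$. By Lemmas \ref{lem_transfer} and \ref{lem_master} and normality, we can choose $\alpha\in T$ suitable for $J'$ such that $q\in V_\alpha$ and the following holds: for all $a\in\cA\cap V_\alpha$, the statements (i), (ii)$_a$ and (iii)$_a$ are true over $V_\alpha$ in $V[G_\alpha]$, with all parameters intersected with $V_\alpha$. In particular these intersections belong to $V[G_\alpha]$. Note that $h\cap V_\alpha$ is the history used at stage $\alpha$.

Let $e$ and $u$ witness $\alpha\in T$. By the saturation of $I_\alpha$ in $V[G_\alpha]$, extend $e$ to an $\alpha$-copy $e'$ of $J'$. Then $u\leq m_e=m_{e'}\restrict J$, so $u$ and $m_{e'}$ have a common extension $v\in\Q(J')$. By Lemma \ref{lem_master}(2) we have $q\in H_{e'}$. So by (i) there is $a\in\cA\cap H_{e'}$, and $v\leq m_{e'}\leq a$.

Let $X=(\tau_a\cap V_\alpha)^{H_{e'}}$. By (iii)$_a$ and Lemma \ref{lem_forcing}(2), applied in $V[G_\alpha]$, we have $V_\alpha\models\varphi_a(X)$ in $V[G_{\alpha+1}]$. This remains true in all later models. By (ii)$_a$, and since $m_{e'}$ extends every member of $H_{e'}$, the condition $m_{e'}$ forces $\tau_a\cap V_\alpha=X$. So $f(v)$ forces that $\alpha\in f(\sigma)$ and that $\varphi_a(f(\tau_a))$ holds at $\alpha$. This contradicts \eqref{eq_witness}.
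\end{proof}

\begin{corollary}\label{cor_ideal}
Let $\gamma\in D$.
\begin{enumerate}
\item A set $S\subseteq\gamma$ in $V[G_\gamma]$ is null in $V[G]$ if and only if $S\in\cJ_\gamma$.
\item In the situation of Theorem \ref{thm_ideal}, whether $f(q)$ forces that $f(\sigma)$ is indescribable does not depend on the tagged embedding $f$.
\item If $X\subseteq\gamma$ is in $V$, $X\notin\cI_\gamma$ and $r\prec\rho(\gamma)$, then $X\cap\rho^{-1}(r)$ is indescribable in $\gamma$ in $V[G]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Every condition of $\Q(I_\gamma)$ has the form $f(q)$. The set $T(J,q,\check S)$ is contained in $S$, and by Lemma \ref{lem_master} it contains every suitable $\alpha\in S$ with $q\in V_\alpha$. So it equals $S$ modulo $\cJ_\gamma$.

(2) By Theorem \ref{thm_ideal}, Remark \ref{rem_pullback} and saturation, $f(q)$ fails to force this exactly when $T(J',u,\sigma)\in\cJ_\gamma$ for some admissible $J'\supseteq J$ and some $u\leq q$ in $\Q(J')$. This criterion does not mention $f$.

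(3) Given $p\in\P_\gamma$ and $N\in\cI_\gamma$, there is $\alpha\in(X\cap D)\setminus N$ above the support of $p$, and $p$ can be extended to force $\rho(\alpha)=r$. So $X\cap\rho^{-1}(r)$ is a subset of $E_\gamma$ which is not in $\overline{\cI}_\gamma$. Now apply (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_realize}]
Force with $\P$ for any $(R,\prec)$ in which every colour has a $\prec$-predecessor. By Corollary \ref{cor_ideal}(1),(3), a ground-model subset of $\gamma\in D$ is null in $V[G]$ exactly when it belongs to $\cI_\gamma$. An ordinal $\gamma\in\kappa\setminus D$ is indescribable in neither model, because Mahloness is downward absolute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonreflecting}]
Let $\cI=\Pi^1_\xi(\kappa)$ and $R=\{0,1\}$, and let $\prec$ consist of $0\prec0$ and $0\prec1$. In $V[G]$ the set $S=\rho^{-1}(1)$ is indescribable by Corollary \ref{cor_ideal}(3). For $\gamma\in D\cap\kappa$ it is disjoint from $E_\gamma$, so $S\cap\gamma$ is null. Thus $\Tr(S)=\emptyset$. The preceding proof applies to this $(R,\prec)$. So the sets $X^\kappa_\eta$, computed from ground-model surjections, are the same in $V$ and $V[G]$, and those which were indescribable remain so. Finally, $\kappa^+$ is preserved.
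\end{proof}

\section{Forcing reflection at the least $\omega$-$\Pi^1_\xi$-indescribable cardinal}\label{sec_main}

We keep the notation of Section \ref{sec_ideal} and assume in addition that $\cI$ is a $\Pi^1_\xi$-reflection ideal. The first lemma takes the place of the lemma of Gitik and Shelah \cite{GS} used in \cite{MS} and \cite{CS}.

\begin{lemma}\label{lem_generated}
In $V[G_\kappa]$, suppose $T\subseteq\kappa$, $T\notin\overline{\cI}_\kappa$, $N\in\cI$ and $r\in R$. Then there is $\gamma\in(D\cap\kappa)\setminus N$ such that $\rho(\gamma)=r$ and no member of $\cI_\gamma$ contains $T\cap\gamma$.
\end{lemma}

\begin{proof}
Work in $V$ and let $p\in\P_\kappa$ force $\dot T\notin\overline{\cI}_\kappa$. Consider the set of $\alpha\in D\cap\kappa$ above the support of $p$ for which some $p_\alpha\leq p$ forces $\alpha\in\dot T$. This set is not in $\cI$. Since $p_\alpha\restrict\alpha\in V_\alpha$, normality gives a subset $T_0\notin\cI$ on which $p_\alpha\restrict\alpha$ has a constant value $\bar p\leq p$. As $\Tr(T_0)\notin\cI$, there is $\gamma\in\Tr(T_0)\setminus N$ such that $p_\alpha\in\P_\gamma$ for all $\alpha\in T_0\cap\gamma$.

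Given $p'\leq\bar p$ in $\P_\gamma$ and $N'\in\cI_\gamma$, choose $\alpha\in(T_0\cap\gamma)\setminus N'$ above the support of $p'$. Then $p'$ and $p_\alpha$ are compatible. So $\bar p$ forces that no member of $\cI_\gamma$ contains $\{\alpha\in T_0\cap\gamma:p_\alpha\in G_\gamma\}$, which is a subset of $\dot T\cap\gamma$. Extend $\bar p$ at stage $\gamma$ so as to select the colour $r$.
\end{proof}

\begin{lemma}\label{lem_reflect}
Let $r'\prec r$ be colours in $R$. In $V[G]$, for every indescribable $S\subseteq\kappa$ contained in $\rho^{-1}(r')$ there is $\gamma\in\Tr(S)$ with $\rho(\gamma)=r$.
\end{lemma}

\begin{proof}
Work in $V[G_\kappa]$. Let $J$ be an admissible $\kappa$-scheme, $f:J\to I_\kappa$ a tagged embedding, $q\in\Q(J)$ and $\sigma$ a $J$-name. Suppose $f(q)$ forces that $f(\sigma)$ is an indescribable subset of $\rho^{-1}(r')$. By Remark \ref{rem_pullback}, it suffices to find an extension of $f(q)$ which forces the conclusion for $f(\sigma)$.

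By Theorem \ref{thm_ideal}, the set $T=T(J,q,\sigma)\subseteq\rho^{-1}(r')$ is not in $\overline{\cI}_\kappa$. For $\alpha\in T$ choose witnesses $e_\alpha$ and $u_\alpha$, and let $\tau=\{(\alpha,u_\alpha):\alpha\in T\}$. For $\overline{\cI}_\kappa$-almost all $\gamma$ the following hold: $\gamma$ is suitable for $J$; the conditions $q$ and $u_\alpha$, for $\alpha\in T\cap\gamma$, lie in $V_\gamma$; and $\tau_\gamma=\tau\cap V_\gamma$ belongs to $V[G_\gamma]$. By Lemma \ref{lem_generated} there is such a $\gamma$ with $\rho(\gamma)=r$ and $T\cap\gamma\notin\overline{\cI}_\gamma$. Since $r'\prec r$, we have $T\cap\gamma\subseteq E_\gamma$, and so $T\cap\gamma\notin\cJ_\gamma$.

In $V[G_\gamma]$, the $\gamma$-scheme $J_\gamma$ is admissible and $\tau_\gamma$ is a $J_\gamma$-name. Every $\alpha\in T\cap\gamma$ is suitable for $J_\gamma$, and $e_\alpha$ and $u_\alpha$ witness that $\alpha\in T(J_\gamma,q,\tau_\gamma)$. Hence $T(J_\gamma,q,\tau_\gamma)\notin\cJ_\gamma$. By Theorem \ref{thm_ideal} at $\gamma$ and Remark \ref{rem_pullback}, there are an admissible $\gamma$-scheme $K\supseteq J_\gamma$, a condition $w\leq q$ in $\Q(K)$ and a tagged embedding $g:K\to I_\gamma$ such that $g(w)$ forces that $g(\tau_\gamma)$ is indescribable in $\gamma$. By Corollary \ref{cor_ideal}(2), every tagged embedding $g\in V[G_\gamma]$ of $K$ has this property. By Lemma \ref{lem_basic}(3), we can choose one with $g(w)\in H_\gamma$.

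Now $e=g\restrict J_\gamma$ is a $\gamma$-copy of $J$ with $q\in H_e$, and
\[S'=\tau_\gamma^{H_e}=\{\alpha\in T\cap\gamma:u_\alpha\in H_e\}\]
is indescribable in $\gamma$, in $V[G_{\gamma+1}]$ and hence in all later models. The condition $m_e\in\Q(J)$ extends $q$ and extends $u_\alpha$ for every $\alpha\in S'$. So $f(m_e)\leq f(q)$ forces $S'\subseteq f(\sigma)$, and therefore forces $\gamma\in\Tr(f(\sigma))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemmas \ref{lem_trace}(3) and \ref{lem_derivation}, there is a $\Pi^1_\xi$-reflection ideal $\cI$ on $\kappa$ which is closed under $\Tr$. Force with $\P$ for this ideal and $(R,\prec)=(\omega,<)$, and work in $V[G]$.

By Corollary \ref{cor_ideal}(1), $\kappa$ is indescribable and $\kappa\setminus D$ is null. If $S\subseteq\kappa$ is indescribable, then by countable completeness so is $S\cap\rho^{-1}(m)$ for some $m<\omega$. By Lemma \ref{lem_reflect}, $\Tr(S)$ contains a cardinal of colour $m+1$. Thus $\Refl_\xi(\kappa)$ holds, and in particular $\kappa$ is $\omega$-$\Pi^1_\xi$-indescribable.

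Every indescribable $\gamma<\kappa$ belongs to $D$. We claim that $\rho(\gamma)\geq m$ for all $\gamma\in X^\kappa_m\cap D$ and $m<\omega$. This is trivial for $m=0$. If $\gamma\in X^\kappa_{m+1}$, then $X^\kappa_m\cap\gamma$ is indescribable, while $\gamma\setminus E_\gamma$ is null by Corollary \ref{cor_ideal}(1). So there is $\alpha\in X^\kappa_m\cap E_\gamma$, and by induction $\rho(\gamma)>\rho(\alpha)\geq m$. This proves the claim.

Consequently, if $\gamma\in D\cap\kappa$ has colour $m$, then $\gamma\notin X^\kappa_{m+1}$. This means that $X^\gamma_m=X^\kappa_m\cap\gamma$ is null. So no $\gamma<\kappa$ is $\omega$-$\Pi^1_\xi$-indescribable.
\end{proof}

\begin{remark}
Take instead $R=\{0,1\}$ with $\prec$ the equality relation. Then $\Refl_\xi(\kappa)$ again holds in $V[G]$, but the indescribable sets $\rho^{-1}(0)$ and $\rho^{-1}(1)$ have disjoint traces. So $\Refl_\xi(\kappa)$ does not imply simultaneous reflection for pairs. For $\xi=1$ this was obtained in \cite{CGL} from a $\Pi^1_2$-indescribable cardinal.
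\end{remark}

\section{The consistency strength of the reflection principle}

\begin{proof}[Proof of Theorem \ref{thm_strength}]
(1) For inaccessible $\gamma$, the set $(V_\gamma)^L=L_\gamma$ is first-order definable in $V_\gamma$, and constructibility of a subset of $L_\gamma$ is $\Sigma^1_1$, uniformly in $\gamma$. By induction, the relativization to $L$ of a $\Pi^1_\zeta$ formula is $\Pi^1_\zeta$. So a set which is null in $L$ is null in $V$, and $\Tr^V(X)\subseteq\Tr^L(X)$ for $X\in L$. Let $\cI$ be a $\Pi^1_\xi$-reflection ideal on $\kappa$ in $V$. By induction, every term of a derivation in the sense of $L$ belongs to $\cI$. Hence $\kappa$ is not derivable in $L$, and Lemma \ref{lem_derivation} applies.

(2) Assume $V=L$ and that no $\gamma<\kappa$ is greatly $\Pi^1_\xi$-indescribable. Define the sets $X^\gamma_\eta$ using the $<_L$-least surjections. For inaccessible $\gamma\in(\xi,\kappa)$, a \emph{witness at $\gamma$} is a triple $(\eta,\varphi,A)$ such that $\eta<\gamma^+$, $\varphi$ is $\Pi^1_\xi$, $A\subseteq V_\gamma$, and $\varphi(A)$ holds at $\gamma$ but at no point of $X^\gamma_\eta$. Witnesses exist by assumption. Call a witness a \emph{record} if its first coordinate is smaller than that of every $<_L$-earlier witness. The number $k(\gamma)$ of records is finite and positive.

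We claim that $k(\alpha)>k(\gamma)$ for all $\alpha<\gamma$ outside a null set. Let $\langle M_\alpha:\alpha<\gamma\rangle$ be a continuous chain of elementary submodels of $L_{\gamma^+}$ of size less than $\gamma$, with $\alpha\subseteq M_\alpha$, such that $M_0$ contains $\gamma$, $\xi$ and the records at $\gamma$. There are fewer than $\gamma$ many $\Pi^1_\xi$ formulas. So by normality, almost every $\alpha$ is inaccessible and above $\xi$, has $M_\alpha\cap\gamma=\alpha$, and satisfies
\[V_\gamma\models\varphi(A)\iff V_\alpha\models\varphi(A\cap V_\alpha)\]
for all $\Pi^1_\xi$ formulas $\varphi$ and all $A\in M_\alpha\cap P(V_\gamma)$. Fix such an $\alpha$ and let $\pi:M_\alpha\to L_\mu$ be the transitive collapse. Traces of subsets of $\alpha$ are computed in $V_\alpha=L_\alpha$, and $L_\mu$ is an initial segment of $<_L$. Therefore
\[X^\gamma_\eta\cap\alpha=\pi(X^\gamma_\eta)=X^\alpha_{\pi(\eta)}\quad\text{for all }\eta\in M_\alpha\cap\gamma^+.\]
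So $\pi$ maps the witnesses at $\gamma$ in $M_\alpha$ onto the witnesses at $\alpha$ in $L_\mu$, and it maps records to records.

Next, for $\eta\in M_\alpha\cap\gamma^+$: if $X^\alpha_\nu$ is indescribable in $\alpha$ for all $\nu<\pi(\eta)$, then $\alpha\in X^\gamma_\eta$. This follows by induction on $\eta$, using the last display at successors and $b_\eta[\alpha]\subseteq M_\alpha$ at limits. Apply it to the last record $(\eta,\varphi,A)$ at $\gamma$. Since $\varphi(A)$ holds at $\alpha$, we have $\alpha\notin X^\gamma_\eta$. So some witness at $\alpha$, and hence some record at $\alpha$, has first coordinate below $\pi(\eta)$. It is not the image of a record at $\gamma$, and the claim follows.

Let $Z_m$ be the set of inaccessible $\gamma\in(\xi,\kappa)$ with $k(\gamma)\leq m$. Then $Z_0=\emptyset$, and $\Tr(Z_{m+1})\subseteq Z_m$ by the claim. So a $\Pi^1_\xi$-reflection ideal on $\kappa$ would contain every $Z_m$, hence their union, hence $\Tr(\kappa)$, and hence $\kappa$. Thus there is no such ideal.

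(3) Let $\Phi$ and $C$ be given by Lemma \ref{lem_known}(2) for $\kappa$. Reflecting $\Phi(S)$ to an inaccessible point of $C$ shows that $\Refl_\xi(\kappa)$ holds, so $\kappa$ is not derivable. A derivation is coded by a well-ordering of a subset of $\kappa$ together with a subset of $\kappa\times\kappa$. Over $V_\kappa$, well-foundedness and the last two clauses in the definition of a derivation are first order, while the first clause is expressed by $\lnot\Phi$. So ``$\kappa$ is not derivable'' is expressed by a $\Pi^1_{\xi+1}$ sentence, which has the corresponding meaning at every inaccessible $\alpha\in C$. It reflects to some such $\alpha>\xi$, and $\alpha$ is a $\Pi^1_\xi$-reflection cardinal by Lemma \ref{lem_derivation}.
\end{proof}

\begin{remark}\label{rem_weak}
In \cite{CS}, an \emph{$n$-reflection cardinal} is a regular cardinal carrying a proper normal ideal $\cI$ such that $X\notin\cI$ implies $\Tr_n(X)\notin\cI$. If derivations start from bounded sets in place of null sets, the proof of (3) shows that this is a $\Pi^1_1$ property of inaccessible cardinals. So if $n\geq1$ and $\Refl_n(\kappa)$ holds, then $V_\kappa$ already contains $n$-reflection cardinals. The requirement $\cI\supseteq\Pi^1_\xi(\kappa)$ in Definition \ref{def_reflection} is therefore needed for the equiconsistency.
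\end{remark}

\section{Questions}

The forcing of Section \ref{sec_local} is designed to control second-order statements about $V_\gamma$, and our arguments say nothing about higher orders.

\begin{question}
Does the analogue of Theorem \ref{thm_main} hold for $\Pi^m_n$-indescribability when $m\geq2$?
\end{question}

The square-like principle $\square_1(\kappa)$ is compatible with $\Refl_1(\kappa)$ by \cite{CGL}.

\begin{question}
For $n>1$, is the principle $\square_n(\kappa)$ of \cite{CGL} compatible with $\Refl_n(\kappa)$? Does a $\Pi^1_n$-reflection cardinal suffice to force both?
\end{question}

\end{document}
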